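\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Col}{\textsc{Colourability}}
\newcommand{\WP}{\textsc{Weak Perfection}}
\newcommand{\SI}{\textsc{Subgraph Isomorphism}}
\newcommand{\DP}{\textsc{Disjoint Paths}}
\newcommand{\TD}{\textsc{Total Distance}}

\begin{document}
\title{Built-in relations cannot replace a guessed linear order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that graph colourability (with the number of colours as part of
the input), subgraph isomorphism and the vertex-disjoint paths problem
are not definable in Monadic NP, whatever built-in relations are
provided. More precisely, circuits of constant depth and polynomial size
need on the order of $n\log n$ nondeterministic bits to verify these
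properties of $n$-vertex graphs, and this bound is tight. Consequently,
one existentially quantified linear order can express a property that no
number of existentially quantified sets can express, even over arbitrary
built-in relations.
\end{abstract}

\section{Introduction}\label{sec:intro}

Lower bounds for Monadic NP, the existential fragment of monadic
second-order logic, become harder to prove as the built-in relations get
richer. The next theorem collects the classical results of
\cite{Fag75,FSV95,Sch95,Sch96} and \cite{Ajt83}. Our terminology is
explained in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:known}\hfill
\begin{enumerate}[(a)]
\item Graph connectivity is not definable in Monadic NP, neither with a
built-in linear order nor with built-in relations of degree $n^{o(1)}$.
\item Having an even number of edges is not definable in Monadic NP, even
with arbitrary built-in relations.
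\end{enumerate}
\end{thm}

The game arguments behind (a) have not been extended to two linear
orders, and Schweikardt and Schwentick \cite{SS11} have shown why this is
difficult. Two suitable orders define all of arithmetic in first-order
logic, and with arithmetic Monadic NP contains nondeterministic linear
time on strings \cite{Lyn82}. The circuit arguments behind (b) tolerate
all built-in relations. They count the bits that a formula has to guess,
and even their sharpest forms \cite{Has14,IMP12} determine this number
only up to a polylogarithmic factor.

For many classical graph problems that is too coarse. A solution is a
colouring, a bijection or an ordering of the vertices and has
$O(n\log n)$ bits, while a Monadic NP formula guesses $O(n)$ bits. We know
of no published proof that a graph problem with such solutions lies
outside Monadic NP with built-in arithmetic.

This article gives such proofs, for arbitrary built-in relations. We show
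that colourability, subgraph isomorphism and the property
$\chi(G)=\omega(G)$ require $\varepsilon n\log n$ guessed bits, where
$\varepsilon>0$ depends neither on the formula nor on the built-in
relations (Theorem~\ref{thm:col}). With a constant that depends on the
formula, we obtain the same bound for two problems about connecting pairs
of terminals: the vertex-disjoint paths problem, and a relaxation of it
that belongs to NL (Theorem~\ref{thm:paths}). All these bounds are tight
up to the constant. Fagin, Stockmeyer and Vardi \cite{FSV95} conjectured
that connectivity itself lies outside Monadic NP with arbitrary built-in
relations. We do not settle their conjecture.

Our proofs build on several known ideas. Hiding a subgraph in a random
graph is the method of Rossman \cite{Ros08} and of Li, Razborov and
Rossman \cite{LRR17}. The formulas, random projections and
series-parallel networks of Section~\ref{sec:paths} are adapted from Chen,
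Oliveira, Servedio and Tan \cite{COST16}. These papers treat one small
subgraph or one short path. We have to treat linearly many at once, on a
common set of $n$ vertices, and to bound the success probability of a
circuit by $n^{-\Omega(n)}$. To this end we use Razborov's encoding method
\cite{Raz95} and simplify all gates together, as in \cite{Has14,IMP12}.
Keeping paths apart by means of a convex set of directions is a device
from \cite{Hes03,CE06}.

Restricted quantification over binary relations was studied in
\cite{DLS98}. For polynomial-time verifiers, lower bounds on the length of
witnesses rest on hypotheses \cite{DNS16,LWH26}. For subgraph isomorphism
such a bound followed from the Exponential Time Hypothesis \cite{CFG17},
which has since been reported false \cite{Cla26,Ope26}. Our results are
unconditional and do not use this work.

\bigskip
\textbf{Organisation.}
Section~\ref{sec:prelim} defines the problems and provides a lemma that is
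common to both proofs. Section~\ref{sec:col} deals with colourability and
subgraph isomorphism, and Section~\ref{sec:paths} with disjoint paths.
Section~\ref{sec:final} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

Structures have universe $[n]=\{1,\dots,n\}$, and logarithms have base 2.
A \emph{built-in relation} assigns to every $n$ a relation on $[n]$, of
fixed arity but otherwise arbitrary. A property is definable in
\emph{Monadic NP with built-in relations} if it is defined by a sentence
$\exists X_1\cdots\exists X_\ell\,\varphi$, where the $X_i$ are set
variables and the first-order formula $\varphi$ may use finitely many
built-in relations.

We consider the following properties. Here $E$ and $F$ are edge relations
of undirected graphs on $[n]$, and $U$ is a set.
\begin{itemize}
\item \Col: the graph $E$ can be properly coloured with $|U|$ colours.
\item \WP: the chromatic number $\chi$ of $E$ equals its clique number
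$\omega$.
\item \SI: $F$ is isomorphic to a subgraph of $E$.
\item \DP: $F$ is a matching, and its pairs can be joined by pairwise
vertex-disjoint paths in $E$.
\item \TD: $F$ is a matching, and
$\sum_{\{s,t\}\in F}(\mathrm{dist}_E(s,t)+1)\le n$.
\end{itemize}
Note that \DP\ implies \TD. The latter is in NL, since the paths can be
guessed one after the other while their vertices are counted.

Our \emph{circuits} consist of NOR gates of unbounded fan-in whose
children are ordered. Inputs and constants have depth 0, and the depth of
a gate exceeds the largest depth of its children by one. A \emph{verifier}
for a property is a family of circuits of constant depth and polynomial
size. Its $n$-th member reads a structure on $[n]$, one bit per tuple,
together with $m(n)$ \emph{guess bits}. The structure must have the
property if, and only if, some setting of the guess bits is accepted. No
uniformity is required.

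The usual translation of first-order quantifiers into gates turns a
Monadic NP sentence with built-in relations into a verifier with
$m(n)=\ell n$.

Each of our five properties has a verifier with $m(n)=O(n\log n)$. Indeed,
\WP\ is defined by
\[
\exists f\,\forall x\,\forall y\,
\big(E(x,y)\to f(x)\ne f(y)\big)\wedge
\big(f(x)\ne f(y)\to E(f(x),f(y))\big),
\]
and one unary function also suffices for \Col\ and \SI. For \TD\ one
guesses the concatenation of the paths and marks where each of them
begins. For \DP\ one checks that $F$ is a matching and guesses a linear
order. The order has to satisfy the following for every $\{s,t\}\in F$:
the interval with endpoints $s,t$ contains no further terminal, and
consecutive vertices of this interval are adjacent.

The next lemma finds relevant variables of a gate in a way that can be
retraced later. We refer to its procedure as \emph{exploring} the gate.

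\begin{lem}\label{lem:explore}
Let $g$ be the NOR of Boolean functions $h_1,h_2,\dots$, its children,
whose variables are partitioned into blocks. Suppose that each child
depends on fewer than $u$ variables and that $g$ depends on variables from
at least $u$ blocks. Then a set $W$ of blocks with $u\le|W|<2u$ can be
built from $W=\emptyset$ in at most $u$ rounds. Each round chooses
$\alpha,h,A,\sigma$ as follows and then adds $A$ to $W$.
\begin{enumerate}[(i)]
\item $\alpha$ is an assignment to the variables in the blocks of $W$.
\item $h$ is a child that is not constant under $\alpha$, and $A$ is the
set of blocks that contain a variable on which $h$ depends under $\alpha$.
\item $\sigma$ is an assignment with fewer than $u$ ones to the variables
in the blocks of $A$. Under every total assignment that extends $\alpha$
and $\sigma$, the first true child is $h$.
\end{enumerate}
\end{lem}

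\begin{proof}
As long as $|W|<u$, the function $g$ depends on a variable outside the
blocks of $W$. Hence there is an $\alpha$ under which $g$ is not constant.
Under $\alpha$, no child is constantly 1 and some child is not constantly
0. Let $h$ be the first such child. Assign the variables on which it
depends so that it becomes true, and give the value 0 to the other
variables in their blocks. This yields $\sigma$. Every round adds at least
one and fewer than $u$ blocks.
\end{proof}

\section{Monadic NP with Built-in Relations Does Not Capture
Colourability}\label{sec:col}

In this section we hide many disjoint copies of a fixed graph $H$ among a
much larger number of random edges. A verifier has to notice every hidden
edge. We show that each edge it notices shortens the description of the
hidden copies, so that a single setting of the guess bits can serve only
very few inputs.

\begin{thm}\label{thm:col}
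There is an absolute constant $\varepsilon>0$ such that every verifier for
\Col, \WP\ or \SI\ satisfies $m(n)\ge\varepsilon n\log n$ for infinitely
many $n$. In particular, none of these properties is definable in Monadic
NP with built-in relations.
\end{thm}

The proof takes up the rest of the section. We begin with the graph $H$,
which has to be highly connected although its small subgraphs are sparse.

\begin{lem}\label{lem:pattern}
For every sufficiently large $r$ there is a bipartite, $48$-connected
graph $H$ with $k\le10^8r$ vertices and at least $r$ edges such that the
following holds. For every set $D$ of at most $2r$ edges, the graph
$(V(H),D)$ has at most $k-|D|/4$ components.
\end{lem}

\begin{proof}
Let $a=4\cdot10^7r$. Consider a random bipartite graph with two sides of
size $a$ and edge probability $400/a$. The probability that some set of
$v$ vertices, with $1\le v\le4r$, spans at least $2v$ edges is at most
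\[
\sum_{v=1}^{4r}\Big(\frac{6a}{v}\Big)^{v}
\Big(\frac{3v}{4}\Big)^{2v}\Big(\frac{400}{a}\Big)^{2v}
=\sum_{v=1}^{4r}\Big(\frac{540000\,v}{a}\Big)^v<\frac13 .
\]
With probability tending to 1, the average degree is at least 192. Fix a
graph that has this average degree and no such set. By Mader's theorem
\cite{Mad72}, a graph of average degree at least $4\lambda$ has a
$\lambda$-connected subgraph. Let $H$ be such a subgraph for $\lambda=48$.
It has at least $24k$ edges, and therefore $k>4r$.

A set $D$ of at most $2r$ edges covers $v\le4r$ vertices, so $|D|\le2v$.
These vertices form at most $v/2$ components. Altogether there are at most
$k-v/2\le k-|D|/4$ components.
\end{proof}

Fix a verifier for one of the three properties. Choose integers $c,d\ge2$
such that its circuits have depth at most $d$ and size at most $n^{c-1}$
for large $n$, even after a negation gate has been added for every input.
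Let
\[
u=16d(c+1),
\]
and take $H$ from Lemma~\ref{lem:pattern} for some $r\ge\max\{2u,100\}$.
From now on these data are constant, and $N$ tends to infinity. We put
\[
n=kN,\qquad p=N^{-1/16},\qquad q=N^{-1/(16d)}.
\]

We identify $[n]$ with $V(H)\times[N]$ and call the sets $\{a\}\times[N]$
\emph{classes}. Our \emph{variables} are the pairs $\{(a,i),(b,j)\}$ for
which $ab$ is an edge of $H$. An assignment $x$ is identified with the set
of pairs that have value 1. A \emph{copy} consists of one vertex from each
class, and its \emph{edges} are the variables formed by its vertices. A
\emph{factor} is a partition of $[n]$ into $N$ copies; we also view it as
the set of their edges. There are $(N!)^{k-1}\ge(N/3)^{(k-1)N}$ factors.

Let $G_x$ be the graph in which every class is a clique and whose other
edges are the variables that are \emph{not} in $x$. Its independent sets
have size at most $k$, and those of size $k$ are the copies contained in
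$x$. Thus $\chi(G_x)\ge N$, with equality if, and only if, $x$ contains a
factor. We associate with $x$ the following structure:
\begin{itemize}
\item for \WP, the graph $G_x$;
\item for \Col, the graph $G_x$ with one class as the set $U$;
\item for \SI, the complement of $G_x$ as $E$, and a fixed union of $N$
disjoint $k$-cliques as $F$.
\end{itemize}
Every bit of this structure is a constant, a variable or a negated
variable. So each setting of the guess bits yields a circuit in our
variables, of depth at most $d$ and size at most $N^c$.

Next we define a random assignment. Choose a factor $P$ uniformly at
random; its edges are called \emph{planted}. Independently of $P$ and of
each other, all variables $e$ receive a \emph{label} $(\tau(e),b(e))$. The
\emph{lifetime} $\tau(e)\in\{0,\dots,d+1\}$ satisfies
\[
\Pr[\tau(e)\ge j]=pq^{j-1}\qquad\text{for }1\le j\le d+1.
\]
The bit $b(e)$ is 0 if $\tau(e)=0$, and a fair coin otherwise. An
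\emph{outcome} consists of $P$ and all labels. It determines
\[
B=\{e:b(e)=1\}\qquad\text{and}\qquad x=P\cup B.
\]

\begin{lem}\label{lem:good}
With probability tending to 1, the structure associated with $x$ has the
property under consideration, and for every $e\in P$ the structure
associated with $x\setminus\{e\}$ does not.
\end{lem}

\begin{proof}
Fix $P$. A copy that meets exactly $j\ge2$ copies of $P$ induces a
partition of $V(H)$ into $j$ parts. At least $24j$ edges of $H$ run
between different parts, and the corresponding variables are not planted.
Hence the expected number of copies that are contained in $x$ but do not
belong to $P$ is at most
$\sum_{j=2}^k k^kN^jp^{24j}=o(1)$. If there is no such copy, then no
$x\setminus\{e\}$ with $e\in P$ contains a factor. This settles \Col\ and
\SI.

For \WP\ it remains to show that all graphs involved have clique number
$N$. Split $B$ into two parts by fair coins. Between two classes that are
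adjacent in $H$, each part is a random bipartite graph with edge
probability $p/4\gg(\log N)/N$. It therefore has a perfect matching with
probability tending to 1 \cite{ER64}. In that case, $x\setminus\{e\}$
still contains a perfect matching between the two classes, whatever $e$
is. As $H$ is bipartite, every clique lies within two adjacent classes,
and it contains at most one end of each matching edge.
\end{proof}

Call an outcome \emph{critical} for a circuit $C$ if $C(x)=1$ and
$C(x\setminus\{e\})=0$ for all $e\in P$. The next lemma is the main step.

\begin{lem}\label{lem:critical}
If $N$ is sufficiently large, then for every circuit $C$ of depth at most
$d$ and size at most $N^c$, the outcome is critical with probability at
most $N^{-rN/10}$.
\end{lem}

\begin{proof}
We simplify $C$ along a critical outcome and use a record of the
simplification to encode the outcome.

\medskip\noindent\emph{The simplification.}
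Initially all variables are \emph{live}. To \emph{fix} a variable means to
substitute its value in $x$ for it. First we fix all non-planted variables
of lifetime 0. Then we go through stages $j=1,\dots,d$. Stage $j$ begins
by fixing all live non-planted variables of lifetime $j$. Afterwards, as
long as some gate of depth $j$ depends on at least $u$ live variables, it
performs the following \emph{step}.
\begin{enumerate}[(1)]
\item Explore such a gate by Lemma~\ref{lem:explore}, with the single live
variables as blocks. Fix the variables of the resulting set $W$ and call
them \emph{touched}.
\item \emph{Retire} every copy of $P$ that has now reached at least $r$
touched edges, that is, fix all its remaining edges.
\end{enumerate}
After stage $j$, all gates of depth at most $j$ depend on fewer than $u$
live variables. Thus Lemma~\ref{lem:explore} is always applicable.

Since the outcome is critical, the output gate depends on every live
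planted edge. At the end there are therefore fewer than $u$ such edges.
Every copy that has not been retired contains one, as $H$ has at least $r$
edges. So fewer than $u$ copies are left, and we retire them now. Let $z$
be the number of touched variables, and let $f$ be the number of planted
ones among them. Then
\begin{equation}\label{eq:f}
f\ge r(N-u).
\end{equation}
Moreover, every copy has fewer than $r+2u\le2r$ touched edges.

\medskip\noindent\emph{The code.}
The code of the outcome has three parts. The first is a \emph{new
labelling}. A variable $e$ that was touched in stage $j$ gets the label
$(j,\sigma(e))$, where $\sigma$ comes from the round that added $e$ to
$W$. All other labels stay as they are.

The second part is a \emph{protocol}. For every step it lists
\begin{itemize}
\item the gate that was explored;
\item for each round, the bits of $\alpha$ and the positions of the
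elements of $A$ in a list of fewer than $u$ variables, defined below;
\item for each variable of $W$, its old label and whether it is planted;
\item for each copy retired in this step, the set $D$ of those edges of
$H$ that correspond to its touched edges.
\end{itemize}
A last entry lists the sets $D$ of the copies retired at the end.
Variables are referred to only by their order of discovery. Hence there is
a constant $\kappa$ such that the entry of a step takes at most
$\kappa N^c$ values, and the last entry at most $\kappa$ values.

The third part consists of the \emph{anchors}. For every copy of $P$ and
every component of its graph $(V(H),D)$, we give the vertex of the copy
that lies in the first class of this component. By
Lemma~\ref{lem:pattern}, a given protocol leaves at most $N^{kN-f/4}$
possibilities for the anchors.

\medskip\noindent\emph{Decoding.}
We show that the code determines the outcome. Suppose that the process has
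been reconstructed up to some round. The protocol names the gate and
thereby the stage $j$. Call a variable \emph{known} if it was touched in
an earlier step, belongs to a copy already retired, or lies in the current
set $W$. Define a total assignment $y$ as follows. On $W$ it is $\alpha$.
Every other known variable gets its value in $x$, which is 1 if the
variable is planted and its old bit otherwise. Every unknown variable gets
the bit of its new label.

A variable that is fixed but unknown is non-planted and has kept its
label. So $y$ agrees with $x$ on all fixed variables. It also extends
$\alpha$ and $\sigma$. By Lemma~\ref{lem:explore}(iii), we find $h$ as the
first child that is true under $y$.

To find $A$, let $\rho$ be the restriction that leaves free the unknown
variables of new lifetime at least $j$ and agrees with $y$ elsewhere.
Every variable that was fixed before stage $j$ is set by $\rho$ to its
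value in $x$. Hence $h$ depends on fewer than $u$ variables under $\rho$.
These variables, in a fixed order, form the list mentioned above. The list
contains $A$. Indeed, $\rho$ leaves $A$ free, and if all variables outside
$A$ are set according to $y$, then $h$ depends on every variable of $A$ by
Lemma~\ref{lem:explore}(ii). So the protocol identifies $A$.

When a copy is retired, its touched edges have already been identified.
Each vertex has at most one planted edge into each class. The copy can
therefore be recovered by starting from its anchors and following the
edges prescribed by $D$. In the end we know $P$ and all old labels.

\medskip\noindent\emph{Counting.}
For $1\le j\le d$, a label with lifetime $j$ has probability at least
$pq^{j-1}/4$. A non-planted variable touched in stage $j$ had lifetime
greater than $j$. So its old label is at most $4q$ times as likely as its
new one. For a touched planted variable this ratio is at most
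$4/(pq^{d-1})=4qN^{1/8}$. If $\mu$ is the probability of the new
labelling, the outcome thus has probability at most
\[
(3/N)^{(k-1)N}\cdot\mu\cdot(4q)^zN^{f/8}.
\]
The protocol determines $z$ and $f$. We sum over all new labellings and
all anchors and use \eqref{eq:f}. The critical outcomes with a given
protocol have total probability at most
\[
3^{kN}N^{N-f/8}(4q)^z\ \le\ 3^{kN}N^{N-r(N-u)/8}(4q)^z.
\]
Every step touches at least $u$ variables, and $q^u=N^{-c-1}$. For large
$N$, the sum of $(4q)^z$ over all protocols is therefore at most
\[
\kappa\sum_{i\ge0}\big(\kappa N^c(4q)^u\big)^i\le2\kappa.
\]
Since $r\ge100$, we have $r/8-1>r/10$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:col}]
Consider an outcome as in Lemma~\ref{lem:good}. Some setting of the guess
bits accepts $x$, and no setting accepts any $x\setminus\{e\}$ with
$e\in P$. So the outcome is critical for one of $2^{m(n)}$ circuits. By
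Lemma~\ref{lem:critical}, we obtain $2^{m(n)}N^{-rN/10}\ge1/2$ for large
$N$. As $n=kN\le10^8rN$, it follows that
\[
m(n)\ \ge\ \frac{rN\log N}{10}-1\ \ge\ 10^{-10}\,n\log n
\]
for all sufficiently large multiples $n$ of $k$.
\end{proof}

\section{Monadic NP with Built-in Relations Does Not Capture Disjoint
Paths}\label{sec:paths}

The previous proof relies on the high connectivity of $H$ and does not
apply to paths. We now replace the random edges by networks of small
length, and arrange linearly many of these networks on the same vertices.

\begin{thm}\label{thm:paths}
For every verifier for \DP\ or \TD\ there is an $\varepsilon>0$ such that
$m(n)\ge\varepsilon n\log n$ for infinitely many $n$. In particular,
neither property is definable in Monadic NP with built-in relations.
\end{thm}

We first prove a statement about formulas. Let $u\ge2$ and $d,w,t\ge1$.
Consider a forest whose \emph{nodes} have levels $0,\dots,d$. There are
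$t$ \emph{roots}, which have level $d$. Every node of level $j\ge1$ is the
\emph{parent} of $w$ \emph{bundles} of level $j$, and each such bundle has
$u$ nodes of level $j-1$ as its \emph{members}. The nodes of level 0 are
the \emph{leaves}. Given an assignment to the leaves, a node of higher
level is \emph{true} if all members of one of its bundles are true.

A \emph{marking} $\pi$ gives every bundle either the symbol $*$ or a
string from $\{0,1\}^u\setminus\{1^u\}$. In a random marking this is done
independently: a bundle gets $*$ with probability $q$, and a uniformly
chosen string otherwise.

A marking propagates \emph{values} from the roots downwards. The members
of a starred bundle inherit the value of its parent, and the members of
any other bundle take their values from its string. By induction on the
level, a node with value 0 is false under the resulting assignment to the
leaves. Call $\pi$ \emph{proper} if every node of positive level has a
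starred bundle. For proper $\pi$, a node with value 1 is true. We write
$x(\pi)$ for the assignment to the leaves that results when all roots have
value 1.

\begin{lem}\label{lem:forest}
There is a constant $\kappa$, depending only on $u$, with the following
property. Let $K$ be a set of roots. Let $C$ be a circuit of depth at most
$d$ and size at most $S$, where $S\ge1$, that accepts only assignments
under which all roots in $K$ are true. If $\kappa Sq^{u/2}\le1/2$, then
\[
\Pr[\,C(x(\pi))=1\,]\ \le\ 2q^{(|K|-u)/2}.
\]
\end{lem}

\begin{proof}
Let $C(x(\pi))=1$, and give all nodes the values that $\pi$ propagates
from the value 1 at the roots.

\medskip\noindent\emph{The simplification.}
Before stage $j\in\{1,\dots,d\}$, every gate computes a function of the
nodes of level $j-1$, and the gates of depth less than $j$ depend on fewer
than $u$ of them. Stage $j$ treats the bundles of level $j$ as follows.
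\begin{enumerate}[(1)]
\item For the members of each unstarred bundle, substitute their values.
The starred bundles are now \emph{open}.
\item As long as some gate of depth $j$ depends on members of at least $u$
open bundles, perform a \emph{step}. Explore this gate by
Lemma~\ref{lem:explore}, with the open bundles as blocks. Then
\emph{close} the bundles of $W$ by substituting the values of their
members.
\item Replace each member of an open bundle by the parent of that bundle.
\end{enumerate}
Afterwards the gates of depth at most $j$ depend on fewer than $u$ nodes
of level $j$.

In the end, the output gate computes a function of fewer than $u$ roots.
It yields 1 if all roots are set to 1. Consider a root in $K$ below which
no bundle was closed. Changing this root to 0 amounts to propagating the
value 0 from it, which makes it false. Then $C$ rejects, so the output
depends on this root. Consequently, the number $z$ of closed bundles is at
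least $|K|-u$.

\medskip\noindent\emph{The code.}
Obtain $\pi'$ from $\pi$ by marking each closed bundle with the string
that $\sigma$ assigned to it when it entered $W$. Since $\sigma$ has fewer
than $u$ ones, $\pi'$ is a marking.

The \emph{protocol} lists, for every step, the gate and the values of the
members of the bundles in $W$. For every round it gives $\alpha$, and it
gives $A$ as a subset of a list of fewer than $u$ bundles. This list
consists of the bundles with a member on which $h$ depended at the
beginning of the stage. The entry of a step takes at most $\kappa_0S$
values, where $\kappa_0\ge1$ depends only on $u$.

\medskip\noindent\emph{Decoding.}
We recover $\pi$ from $\pi'$ and the protocol. Suppose that the process
has been reconstructed up to some round of stage $j$. In particular, we
know the functions computed at the beginning of this stage. We assign the
nodes of level $j-1$ as follows. Members of bundles closed in earlier
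steps get their recorded values, and members of bundles in $W$ are set by
$\alpha$. For all other bundles we use their strings in $\pi'$, reading
$*$ as $0^u$.

This assignment extends the substitutions made so far in the stage, as
well as $\alpha$ and $\sigma$. So $h$ is the first true child, and the
protocol identifies $A$. At the end of the stage we know the closed
bundles and thus $\pi$ on level $j$. We can then carry out (1)--(3) and
proceed to the next stage.

\medskip\noindent\emph{Counting.}
Let $\kappa=\kappa_02^{u(u+1)}$. The hypothesis implies
$2^{u+1}\sqrt q\le1$. We have
\[
\Pr[\pi]=\Pr[\pi']\Big(\frac{q(2^u-1)}{1-q}\Big)^z
\le\Pr[\pi']\cdot q^{(|K|-u)/2}\cdot\big(2^{u+1}\sqrt q\big)^z.
\]
The protocol determines $z$, and every step closes at least $u$ bundles.
Summed over all protocols, the last factor is therefore at most
$\sum_{i\ge0}(\kappa Sq^{u/2})^i\le2$. Summing over $\pi'$ finishes the
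proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let the verifier have depth at most $d$ and size at most $n^c$ for large
$n$, with integers $c,d\ge1$. We fix the constants $u=20cd+4$ and $k=u^d$.
For large $w$ we put
\[
q=w^{-1/2},\quad M=4kw^d,\quad R=kM^2,\quad n=(k+1)R^2M,\quad t=R^2w^d.
\]
Then $n=\Theta(w^{5d})$ and $t=\Theta(n)$. Since $n^cq^{u/2}=O(1/w)$,
Lemma~\ref{lem:forest} applies with $S=n^c$.

\medskip\noindent\emph{Networks.}
With every node we associate a network that has a source and a sink. The
network of a leaf is a single edge. For any other node, we join the
networks of the members of each bundle in series and then join the $w$
results in parallel. The network of a root has layers $0,\dots,k$, each
with at most $w^d$ vertices, and edges only between consecutive layers.
Its edges correspond to the leaves below the root, and as $u\ge2$ no two
of them have the same ends. The root is true if, and only if, the edges
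with value 1 contain a path of length $k$ from the source to the sink.

\medskip\noindent\emph{Lines.}
We identify $[n]$ with the set of triples $(i,v,a)$ with $0\le i\le k$,
$v\in\ZZ_R^2$ and $a\in\ZZ_M$. We say that $(i,v,a)$ lies at the
\emph{point} $(i,v)$, which is \emph{inner} if $0<i<k$.

For $v\in\ZZ_R^2$ and $0\le j<M$, the \emph{line} $(v,j)$ passes through
the points $(i,\,v+i\cdot(j,j^2))$ with $0\le i\le k$. Its
\emph{terminals} are $(0,v,j)$ and $(k,\,v+k\cdot(j,j^2),\,j)$. Let $F$ be
the matching that pairs the two terminals of each line. A line \emph{owns}
all pairs of vertices that lie at two consecutive points of it. No pair is
owned by two lines, and exactly $M$ lines pass through each point.

Consider a path of length $k$ that consists of owned pairs and joins the
terminals of the line $(v,j)$. Let $j_1,\dots,j_k$ be the second
components of the lines that own its edges. Then $\sum_ij_i=kj$ and
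$\sum_ij_i^2=kj^2$ modulo $R$. All four quantities lie in
$\{0,\dots,R-1\}$, so both equations hold over the integers. It follows
that $\sum_i(j_i-j)^2=0$. Hence the path uses only pairs owned by $(v,j)$.

Call the $t$ lines with $j<w^d$ \emph{active}, and identify them with the
roots. We place the network of each root along its line. The source and
the sink become the terminals. In every other layer $i$, we number the
vertices by distinct elements of $\ZZ_M$. The vertex with number $a$ is
placed at the $i$-th point of the line, with third component $a+s$. The
\emph{shift} $s\in\ZZ_M$ depends only on the line and will be chosen
below.

For a set $K$ of active lines and an assignment $x$ to the leaves, we
define a graph $E(K,x)$. A line in $K$ contributes those edges of its
network that have value 1 under $x$. Every other line contributes all the
pairs it owns.

\medskip\noindent\emph{Rejected structures.}
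Suppose that some root in $K$ is false under $x$. By what we have just
shown, its terminals have distance greater than $k$ in $E(K,x)$. All pairs
in $F$ have distance at least $k$, and $(k+1)|F|=n$. So \TD\ fails, and
hence \DP\ fails too.

\medskip\noindent\emph{Accepted structures.}
There are polynomially many nodes in terms of $w$, and a node of positive
level lacks a starred bundle with probability at most $\exp(-\sqrt w)$.
So a random marking $\pi$ is proper with probability at least $2/3$. For
every proper $\pi$, select in the network of each root a path of length
$k$ from the source to the sink whose edges have value 1 under $x(\pi)$.

Choose the shifts independently and uniformly. A given selected path then
shares a vertex with some other selected path with probability at most
$kw^d/M=1/4$. By Markov's inequality, with probability at least $1/2$ at
least $t/2$ of the paths meet no other one. By averaging, we can fix the
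shifts so that, with probability at least $1/3$ over $\pi$, the marking is
proper and there is a set $K$ of at least $t/2$ active lines whose
selected paths are pairwise disjoint.

For such $\pi$ and $K$, the structure $(E(K,x(\pi)),F)$ satisfies \DP, and
hence \TD. To see this, note that at every inner point there are $M$
vertices and $M$ lines. The lines in $K$ use distinct vertices, and we
distribute the remaining vertices among the remaining lines. This yields a
path for each of those lines, since all pairs they own are edges.

\medskip\noindent\emph{Conclusion.}
Fixing a set $K$ with $|K|\ge t/2$ and a setting of the guess bits turns
the verifier into a circuit in $x$. This circuit accepts only if all roots
in $K$ are true. There are at most $2^{t+m(n)}$ such circuits, and with
probability at least $1/3$ one of them accepts $x(\pi)$.
Lemma~\ref{lem:forest} gives
\[
\frac13\ \le\ 2^{t+m(n)}\cdot2q^{t/4-u/2}.
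\]
Therefore $m(n)\ge(t/8-u/4)\log w-t-3$. As $t=\Theta(n)$ and
$\log w=\Theta(\log n)$, the theorem follows.
\end{proof}

Together with the definition of \DP\ given in Section~\ref{sec:prelim},
this yields the statement in the title.

\begin{cor}\label{cor:order}
There is a first-order sentence $\varphi$ over $\{E,F,\prec\}$ such that
the property ``some linear order $\prec$ satisfies $\varphi$'' is not
definable in Monadic NP with built-in relations.
\end{cor}

\section{Final Remarks}\label{sec:final}

Two built-in linear orders can supply all of arithmetic \cite{SS11}.
Corollary~\ref{cor:order} shows that neither they nor any other built-in
relations can take the place of one order that is chosen after the input
is known, even when any number of sets may be guessed. By
Theorem~\ref{thm:col}, the same is true of one guessed unary function,
already on plain graphs. For the three problems of that theorem, no
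increase in the depth or the polynomial size of the verifier shortens the
obvious witnesses by more than a fixed factor.

The conjecture of Fagin, Stockmeyer and Vardi on connectivity remains
open. Our results also do not cover Hamiltonicity, or directed
reachability between a single pair of vertices \cite{AF90}. Both of our
proofs need inputs in which the superfluous edges outnumber the edges of a
solution by a power of $n$; this is what pays for naming a gate in the
protocol. At the same time, the superfluous edges must not create new
solutions. For connectivity we see no way to meet both requirements.

\end{document}
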